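# A one-page proof of exact graph matching for correlated stochastic block models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rácz and Sridhar proved that maximizing the number of agreeing edges recovers the hidden matching between two correlated stochastic block models, down to the information-theoretic threshold. We prove their theorem, for the same estimator and the same parameters, by two elementary union bounds. The proof uses no generating function, exponential moment or concentration inequality, and it treats all permutations in a single case. As by-products, we obtain a version for adversarial subsampling and determine all maximizers at the threshold and in a range below it.

## 1. Introduction

### The theorem

We identify a graph on $[n]$ with its edge set. A permutation $\pi$ acts on unordered pairs by $\pi\{u,v\}=\{\pi u,\pi v\}$, and it *moves* $v$ if $\pi v\ne v$. "With high probability" (whp) means with probability tending to $1$ as $n\to\infty$.

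Let $p=\alpha\log n/n$ and $q=\beta\log n/n$. The correlated stochastic block model is generated as follows.

1. The vertices receive independent uniform labels in $\{+1,-1\}$.
2. Given the labels, each pair is independently an edge of the *parent graph* $G$. The probability is $p$ if its two labels agree and $q$ otherwise.
3. Given $G$, two subgraphs $A$ and $B$ are formed independently. Each keeps every edge of $G$ independently with probability $s$.
4. We observe $G_1=A$ and $G_2=\pi_*B$, where $\pi_*$ is an independent uniform permutation.

The *overlap* of a permutation $\varphi$ is $|\{e\in G_1:\varphi e\in G_2\}|$. Put
$$c=s^2(\alpha+\beta)/2 .$$

**Theorem 1** (Rácz and Sridhar [13, Theorem 1.1]). *Fix $\alpha,\beta>0$ and $s\in[0,1]$ with $c>1$. Then whp $\pi_*$ is the unique permutation of maximum overlap.*

Thus the maximum overlap estimator succeeds however ties are broken. The condition is sharp: Cullina, Singhal, Kiyavash and Mittal [3] had shown that exact recovery is impossible when $c<1$.

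### Previous proofs

For Erdős–Rényi graphs ($\alpha=\beta$), the model and the estimator are due to Pedarsani and Grossglauser [12]. The sharp threshold is due to Cullina and Kiyavash [1]; see also Wu, Xu and Yu [16]. Onaran, Garg and Erkip [11] treated block models with known labels, under a stronger condition.

The proof in [13] decomposes each permutation of vertex pairs into cycles and bounds a three-variable generating function on each cycle by a matrix recursion. Permutations that move many vertices need a separate truncation argument.

The shortest route to the threshold that I know of uses the $k$-core estimator of Cullina, Kiyavash, Mittal and Poor [2], as analyzed by Gaudio, Rácz and Sridhar [6] and by Rácz and Sridhar [14]. That is a different estimator, but its analysis can be adapted to give Theorem 1, so it is the right benchmark. Its main step is a tail bound for the number of agreeing edges at wrongly matched vertices [14, Appendix A]. The proof separates the transposed pairs and splits the others into three classes of independent indicators. It then dominates the resulting sums by binomial variables and applies an exponential moment bound with a tuned parameter.

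### What is new

The main contribution is the proof in Section 2. It replaces the generating function analysis of [13], and the tail bound of [6, 14], by one greedy selection and one count (Lemma 3).

That lemma concerns only the parent graph. It uses only the fact that $m$ given edges are all present with probability at most $\max(p,q)^m$. The communities and the subsampling enter only through the degree of a single vertex, which is exactly binomial. In particular, the community sizes never need to be controlled.

Section 3 gives two further results, which to my knowledge are new. Neither is needed for Theorem 1.

- **Theorem 4** allows $A$ and $B$ to be chosen adversarially inside $G$, subject to a minimum degree condition. The edges of $G$ need not be independent.
- **Theorem 5** describes all maximizers when $c>1/2$. It gives the limiting success probability of the estimator in the critical window, including $c=1$.

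### Ideas taken from elsewhere

Playing a constant minimum degree against accidental agreements is the idea behind the $k$-core papers [2, 6, 14]. The overlap of a random graph with a permuted copy of itself is studied in work on robust asymmetry [5, 7, 10]. Vassaux [15] uses the self-overlap of the union graph for partial and almost exact alignment. Bounding an upper tail by counting disjoint witnesses is a classical device; see Erdős and Tetali [4]. No result from these papers is assumed below.

## 2. Proof of Theorem 1

Write $H=A\cap B$ and $\rho=\max(p,q)$. The overlap of $\pi_*\circ\pi$ equals
$$S(\pi)=|\{e\in A:\pi e\in B\}|,$$
so we must show that whp $S(\pi)<S(\mathrm{id})$ for every $\pi\ne\mathrm{id}$. Define
$$L_\pi=\{e\in H:\ \pi e\ne e\},\qquad F_\pi=\{e\in G:\ \pi e\neq e,\ \pi e\in G\}.$$
Pairs with $\pi e=e$ contribute equally to $S(\pi)$ and $S(\mathrm{id})$. The other pairs contribute exactly $|L_\pi|$ to $S(\mathrm{id})$. They contribute at most $|F_\pi|$ to $S(\pi)$, because $A,B\subseteq G$. Hence
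$$S(\pi)-S(\mathrm{id})\le |F_\pi|-|L_\pi|. \tag{1}$$
Theorem 1 follows at once from (1) and the next two lemmas. In both, $k$ denotes the number of vertices moved by $\pi$.

**Lemma 2.** *If $c>1$, then whp $|L_\pi|\ge 6k$ for every $\pi$.*

*Proof.* Fix a vertex $v$ and condition on its label only. The $n-1$ events $\{v,w\}\in H$ are then independent, each with probability $\theta=s^2(p+q)/2=c\log n/n$. So the probability that some vertex has $H$-degree at most $12$ is at most
$$n\sum_{j=0}^{12}(n\theta)^j(1-\theta)^{n-13}=O\big(n^{1-c}\log^{12}n\big)=o(1).$$

Suppose that all $H$-degrees are at least $13$. If $\pi$ moves $v$, then $\{v,\pi v\}$ is the only pair containing $v$ that $\pi$ can fix. Each moved vertex therefore lies in at least $12$ edges of $L_\pi$, so $|L_\pi|\ge 12k/2$. ∎

**Lemma 3.** *Whp $|F_\pi|<6k$ for every $\pi\ne\mathrm{id}$.*

*Proof.* Suppose that $|F_\pi|\ge6k$. Pick an edge $e$ from $F_\pi$, discard $e$, $\pi e$ and $\pi^{-1}e$, and repeat. Each round discards at most three edges, so we can pick $e_1,\dots,e_{2k}$. By construction,
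$$e_1,\dots,e_{2k},\ \pi e_1,\dots,\pi e_{2k}\quad\text{are $4k$ distinct edges of }G. \tag{2}$$

We count such configurations. At most $\binom nk k!\le n^k$ permutations move exactly $k$ vertices. Given $\pi$, each $e_i$ is one of the at most $kn$ pairs containing a moved vertex. So the set $\{e_1,\dots,e_{2k}\}$ can be chosen in at most $\binom{kn}{2k}\le(3n/2)^{2k}\le(3n^2)^k$ ways. Any $4k$ distinct pairs all lie in $G$ with probability at most $\rho^{4k}$, whatever the labels are. The probability that (2) occurs for some $\pi\neq\mathrm{id}$ is therefore at most
$$\sum_{k\ge2}\big(3n^3\rho^4\big)^k .$$
This tends to $0$, since $n^3\rho^4=O(\log^4n/n)$. ∎

The proof of Theorem 1 is complete.

## 3. Two by-products

### Adversarial subsampling

**Theorem 4.** *Let $\rho=o(n^{-3/4})$. Let $G$ be any random graph on $[n]$ with $\mathbb P(W\subseteq G)\le\rho^{|W|}$ for every set $W$ of pairs. Then whp the following holds simultaneously for all $A,B\subseteq G$: if $A\cap B$ has minimum degree at least $13$ on $[n]$, then the identity is the unique maximizer of $|\{e\in A:\pi e\in B\}|$.*

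*Proof.* The proof of Lemma 3 uses only the stated bound on $\mathbb P(W\subseteq G)$ and the fact that $n^3\rho^4\to0$. Its conclusion concerns $G$ alone. Inequality (1) and the second paragraph of the proof of Lemma 2 are deterministic. ∎

### All maximizers, and the critical window

We return to the block model. Now $\alpha,\beta,s$ may depend on $n$, with $\alpha$ and $\beta$ bounded. Lemma 3 still holds, and we still write $\theta=c\log n/n$. Let $I$ be the set of isolated vertices of $H$.

**Theorem 5.** *If $\liminf c>1/2$, then whp the permutations of maximum overlap are exactly the $|I|!$ permutations that agree with $\pi_*$ outside $I$.*

For $s=1$ and $\alpha=\beta$, this is a statement about automorphisms of a sparse random graph; compare Wright [9] and Linial and Mosheiff [8]. The proof combines Lemma 3 with the standard observation that vertices of low degree are far apart.

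*Proof.* Call a vertex *light* if its $H$-degree is at most $39$, and *heavy* otherwise. We first show that whp
$$\text{no two light vertices are adjacent in $G$ or have a common neighbor in $G$.} \tag{3}$$

Fix distinct vertices $u,v,w$. Condition on their labels and on the edges of $G$ among them. Each of the other $n-3$ vertices is then, independently, joined in $H$ to $u$ or $v$ with the same probability $2\theta-O(\rho^2)$. If $u$ and $v$ are both light, at most $78$ vertices are so joined. By the binomial estimate used in Lemma 2, this has conditional probability $O(n^{-2c}\log^{78}n)$. Summing over possible edges $uv$ and paths $uwv$ shows that (3) fails with probability at most
$$(n^2\rho+n^3\rho^2)\cdot O(n^{-2c}\log^{78}n)=O(n^{1-2c}\log^{80}n)=o(1).$$

Assume (3) and the conclusion of Lemma 3. Fix any $\pi$, let $T$ be the set of heavy vertices it moves, and put $h=|T|$. Counting edges at $T$ as in Lemma 2 gives
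$$|L_\pi|\ge 39h/2. \tag{4}$$

To bound $|F_\pi|$, put $U=T\cup\pi^{-1}T$. The set $U\cup\pi U=\pi^{-1}T\cup T\cup\pi T$ has at most $3h$ vertices, all moved by $\pi$. Extend the injection $\pi|_U$ to a permutation $\tau$ of this set, and let $\tau$ fix every other vertex. Then $\tau$ agrees with $\pi$ on $U$ and on the fixed points of $\pi$. Lemma 3 gives $|F_\tau|\le18h$, and this bound is trivial if $\tau=\mathrm{id}$.

Let $\{u,v\}\in F_\pi\setminus F_\tau$. The permutations $\pi$ and $\tau$ must differ at an endpoint, say $u$. Then $\pi$ moves $u$ and $u\notin U$, so $u$ and $\pi u$ are distinct light vertices. By (3), $v$ is heavy. Also $\pi$ moves $v$, since otherwise $v$ would be a common neighbor of $u$ and $\pi u$ in $G$.

Thus every edge of $F_\pi\setminus F_\tau$ joins a vertex of $T$ to a light vertex. By (3), each vertex has at most one light neighbor in $G$. Hence
$$|F_\pi|\le 18h+h=19h. \tag{5}$$

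Now suppose that $S(\pi)\ge S(\mathrm{id})$. Then (1), (4) and (5) give
$$39h/2\le|L_\pi|\le|F_\pi|\le19h.$$
So $h=0$, both $L_\pi$ and $F_\pi$ are empty, and $S(\pi)=S(\mathrm{id})$. In particular, the identity is a maximizer.

If a vertex moved by this $\pi$ lay in an edge of $H$, then $\pi$ would swap the ends of that edge, because $L_\pi$ is empty. Both ends would be light because $h=0$, contradicting (3). So every maximizer of $S$ moves only vertices of $I$.

Conversely, a permutation that moves only vertices of $I$ fixes every edge of $H$. Its score is at least $|H|=S(\mathrm{id})$, so it is a maximizer. ∎

**Corollary 6.** *Suppose that $n^{1-c}\to\mu\in[0,\infty)$. Let $\hat\pi$ be chosen uniformly among the permutations of maximum overlap. Then*
$$\mathbb P(\hat\pi=\pi_*)\longrightarrow \exp(-\mu)\sum_{j\ge0}\frac{\mu^j}{(j!)^2}.$$
*In particular, the conclusion of Theorem 1 holds whenever $(c-1)\log n\to+\infty$. At $c=1$, the success probability tends to $0.8386\ldots$*

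*Proof.* Fix $j$ vertices and condition on their labels. With probability $1-O(\rho)$ they span no edge of $H$. Independently, each other vertex has no $H$-edge to them with probability $1-j\theta+O(\rho^2)$. So all $j$ vertices are isolated with probability $(1+o(1))n^{-jc}$.

The $j$th factorial moment of $|I|$ therefore tends to $\mu^j$ for every fixed $j\ge1$. By the method of moments, $|I|$ converges in distribution to a Poisson variable with mean $\mu$. The hypothesis implies $\liminf c\ge1$, so Theorem 5 gives
$$\mathbb P(\hat\pi=\pi_*)=\mathbb E\big[1/|I|!\big]+o(1),$$
and the limit follows. When $\mu=0$, whp $I$ is empty and $\pi_*$ is the unique maximizer. ∎
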